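\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.18in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\per}{per}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}

\title[A fractional-moment proof of the circular law]
  {A fractional-moment proof of the circular law for doubly stochastic
   variance profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Han and Song recently proved the circular law for
\(X_N=(\sqrt{s_{ij}}\,\xi_{ij})\) whenever \((s_{ij})\) is doubly
stochastic, \(\max s_{ij}\to0\), and the i.i.d.\ variables \(\xi_{ij}\)
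have mean zero, variance one and a concentration function satisfying a
Dini condition. We give a short proof of their theorem, including its
almost sure part. We study \(\log\E|\det(X_N-zI)|^p\) as a function of
\(p\in[0,2]\). Schrijver's permanent inequality bounds its value at
\(p=2\) from below, and the Schur complement formula gives a matching
upper bound on its slope. The function is therefore asymptotically
linear, and a reverse H\"older inequality identifies the slope with the
expected logarithm of the determinant. The argument works with the
original entry law throughout. It needs no fourth-moment expansion,
Gaussian comparison or free probability.
\end{abstract}
\maketitle

\section{Introduction}

The eigenvalues of an \(N\times N\) matrix with i.i.d.\ centered entries
of variance \(1/N\) spread uniformly over the unit disk as
\(N\to\infty\). This is the circular law. It goes back to Girko
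\cite{girko} and Bai \cite{bai}, and its form without further moment
assumptions is due to Tao and Vu \cite{taovu}. The history is told in
\cite{bc}.

Suppose now that entry \((i,j)\) has variance \(s_{ij}\), where the
profile \(S_N=(s_{ij})\) is doubly stochastic. Cook, Hachem, Najim and
Renfrew \cite{chnr} treated dense profiles, with \(s_{ij}\le C/N\).
Band matrices and other sparse profiles were studied by Jain, Jana, Luh
and O'Rourke \cite{jjlo}, Tikhomirov \cite{tik-pseudo} and Han
\cite{han-general,han-periodic}. Tikhomirov asked whether polynomial
decay of the largest variance is enough for the circular law
\cite[Problem~9]{tik-icm}. Han and Song \cite{hs} showed that, for entry
laws with a little regularity, any decay is enough.

This paper gives a simpler proof of their theorem. We keep their starting
point, a lower bound on the second moment of \(\det(X_N-zI)\), and reach
the logarithm of the determinant through two observations.
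\begin{enumerate}
\item The \(L^p\) norms of the determinant for nearby \(p\in[0,2]\) agree
up to a small exponential factor. This is a statement about a single row,
extended to \(N\) rows by Minkowski's inequality
(Proposition~\ref{prop:reverse}).
\item The usual resolvent computation remains valid when the law of
\(X_N\) is weighted by \(|\det(X_N-zI)|^p\) with \(0<p<2\)
(Proposition~\ref{prop:tilted}).
\end{enumerate}

\subsection{Main result}

Write \(Q_Z(t)=\sup_{w\in\C}\Pr(|Z-w|\le t)\) for the concentration
function of a real or complex random variable \(Z\). The entry law is that
of a complex variable \(\xi\) with
\begin{equation}\label{eq:law}
 \E\xi=0,\qquad \E|\xi|^2=1,\qquad
 \int_0^1Q_\xi(t)\,\frac{\mathrm dt}t<\infty .
\end{equation}
The almost sure statement uses the stronger hypothesis that, for some
\(B,\beta>0\),
\begin{equation}\label{eq:power}
 Q_\xi(t)\le Bt^\beta\qquad(0<t\le1).
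\end{equation}
Let \(X_N=(\sqrt{s_{ij}}\,\xi_{ij})_{i,j=1}^N\), with independent copies
\(\xi_{ij}\) of \(\xi\), and put \(\epsilon_N=\max_{i,j}s_{ij}\). We
denote by \(\mu_N\) the empirical distribution of the eigenvalues of
\(X_N\), and by \(\mu_{\rm circ}\) normalized area measure on the unit
disk.

\begin{theorem}[Circular law; Han and Song {\cite[Theorem~1.1]{hs}}]
\label{thm:main}
Assume \eqref{eq:law}, and let \((S_N)\) be doubly stochastic profiles
with \(\epsilon_N\to0\).
\begin{enumerate}
\item The measures \(\mu_N\) converge weakly to \(\mu_{\rm circ}\) in
probability.
\item If \eqref{eq:power} holds, they do so almost surely, however the
matrices \(X_N\) are realized on a common probability space.
\end{enumerate}
\end{theorem}

\subsection{The fractional-moment comparison}

For a random variable \(F\), let \(\|F\|_p=(\E|F|^p)^{1/p}\) when \(p>0\),
and let \(\|F\|_0=\exp\E\log|F|\). Set
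\[
 D_N(z)=\det(X_N-zI),\qquad U_N(z)=\frac1N\log|D_N(z)|,\qquad
 h_N(p,z)=\frac1N\log\|D_N(z)\|_p .
\]
Then \(U_N\) is the logarithmic potential of \(\mu_N\), while that of
\(\mu_{\rm circ}\) is
\[
 U(z)=\begin{cases}(|z|^2-1)/2,&|z|<1,\\ \log|z|,&|z|\ge1.\end{cases}
\]
We fix \(z\) and drop it from the notation. The theorem follows quickly
once both \(h_N(0)=\E U_N\) and \(h_N(2)\) are known to converge to \(U\).

The function \(p\mapsto p\,h_N(p)=N^{-1}\log\E|D_N|^p\) vanishes at
\(p=0\). Its derivative is \(\E_pU_N\), where
\begin{equation}\label{eq:tilt}
 \E_pZ=\frac{\E[\,|D_N|^pZ\,]}{\E|D_N|^p}
\end{equation}
is expectation under the tilted law. We prove that
\begin{equation}\label{eq:outline}
 h_N(2)\ge U-o(1),\qquad \E_pU_N\le U+o(1)\quad(0<p<2),
\end{equation}
and that the functions \(h_N\) are equicontinuous on \([0,2]\). A
continuous function that rises by at least \(2U\) over \([0,2]\), with
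slope at most \(U\), is linear. Hence \(h_N(p)\to U\) for every \(p>0\),
and by equicontinuity also for \(p=0\).

Only an upper bound on the logarithm is needed in \eqref{eq:outline}, so
small singular values cause no difficulty. The tilt makes the entries
dependent, but the Schur complement formula involves just one row and one
column at a time. Given the other entries, the tilt changes their law by a
density that is bounded in \(L^{2/p}\), so negligible errors stay
negligible.

Beyond textbook facts, we quote two published results, Schrijver's
inequality \eqref{eq:schrijver} and the Kolmogorov--Rogozin inequality
\eqref{eq:kr}. No result of \cite{hs} is assumed.

\subsection{Related work}

The only earlier proof of Theorem~\ref{thm:main} that we know is in
\cite[Section~2]{hs}. It approximates \(\xi\) by bounded laws with
densities and vanishing third moments. For these laws it bounds the fourth
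moment of \(D_N\) by counting alternating cycles in pairs of matchings,
and it combines this bound with the Paley--Zygmund inequality and
martingale concentration. A replacement argument leads back to \(\xi\).
The upper bound on \(h_N(2)\) is a separate step, which uses a Gaussian
model, the logarithmic Sobolev inequality, a Wick expansion and the Brown
measure of a circular element. Propositions~\ref{prop:reverse}
and~\ref{prop:tilted} replace all of these steps. Han and Song also treat
general profiles, correlated pairs and permanental zeros. We do not
reprove those results.

Several ideas below come from \cite{hs}. They are the use of the second
moment to fix the scale, the matrix \(P\) in Lemma~\ref{lem:second}, the
division into large and small coefficients in Lemma~\ref{lem:affine}, and
the final use of Markov's inequality. For the permanent, Han and Song use
Gurvits' reformulation \cite{gurvits} of Schrijver's inequality. Their
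proof of the elliptic law \cite[Section~5.2]{hs} plays a lower bound on
the second moment against an upper bound on the fourth, for laws with a
logarithmic Sobolev inequality. That argument is the closest precedent for
\eqref{eq:outline}.

The identity between the second moment and a permanent goes back to Godsil
and Gutman \cite{gg}. Barvinok \cite{barvinok} compared the expected
logarithm of a Gaussian determinant with this permanent, losing a constant
for each row. Proposition~\ref{prop:reverse} has the same form, with a
loss that vanishes as the two exponents approach each other. Its induction
is the standard one from hypercontractivity \cite{bonami}; see \cite{dm}
for related comparisons with the Mahler measure. The equations in
Lemma~\ref{lem:dyson} are the usual Dyson equations of a variance profile
\cite{chnr}, derived in the usual way \cite{bc}. Lemma~\ref{lem:stable} is
an elementary version of the hyperbolic contraction arguments for such
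equations in \cite{hrs,aek}.

\section{Proof of the circular law}

We assume the hypotheses of Theorem~\ref{thm:main} and take \(N\) large
enough that \(\epsilon_N<1\). Until the last proof, \(z\in\C\) is fixed,
and we write \(q=|z|^2\), \(S=S_N\) and \(Y=X_N-zI\). Constants \(c,C>0\)
depend only on the law of \(\xi\), with further dependence shown by
subscripts.

\begin{lemma}[Lower bound for the second moment]\label{lem:second}
We have \(\E|D_N|^2=\per(S+qI)>0\) and \(\liminf_Nh_N(2)\ge U\).
\end{lemma}
\begin{proof}
The rows of \(Y\) are independent, and
\(\E Y_{ij}\overline{Y_{ik}}=0\) for \(j\ne k\). The terms of the
permutation expansion of \(\det Y\) are therefore orthogonal. Since
\(\E|Y_{ij}|^2=(S+qI)_{ij}\), this proves the identity. For \(q\ge1\), the
remaining claims follow from \(\per(S+qI)\ge q^N\).

Schrijver's inequality \cite{schrijver} (see also \cite[(1)]{gurvits})
says that every doubly stochastic matrix \(P\) satisfies
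\begin{equation}\label{eq:schrijver}
 \per\bigl(P_{ij}(1-P_{ij})\bigr)_{i,j}\ge\prod_{i,j}(1-P_{ij}).
\end{equation}
For \(0\le q<1\), take \(P=qI+(1-q)S\). Then
\(1-P_{ii}=(1-q)(1-s_{ii})\), and
\(P_{ij}(1-P_{ij})\le(1-q)(S+qI)_{ij}\) for all \(i,j\). After cancelling
\((1-q)^N\), we get
\[
 \per(S+qI)\ge\prod_i(1-s_{ii})\prod_{i\ne j}\bigl(1-(1-q)s_{ij}\bigr)
 \ge\exp\left(-N\,\frac{\epsilon_N+1-q}{1-\epsilon_N}\right),
\]
where the last step uses \(\log(1-t)\ge-t/(1-t)\).
\end{proof}

\subsection{Affine forms}

Let \(\xi_1,\xi_2,\ldots\) be independent copies of \(\xi\). Let
\(\mathcal L\) be the family of all finite sums
\(L=c_0+\sum_{j\ge1}c_j\xi_j\) with complex coefficients and
\(\|L\|_2^2=\sum_{j\ge0}|c_j|^2=1\).

We use the Kolmogorov--Rogozin inequality \cite{rogozin}; see also
\cite[Chapter~III]{petrov}. If \(Z_1,\ldots,Z_k\) are independent real
random variables and \(0<\lambda_j\le t\), then, with an absolute
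constant,
\begin{equation}\label{eq:kr}
 Q_{Z_1+\cdots+Z_k}(t)\le
 Ct\Bigl(\sum_j\lambda_j^2\bigl(1-Q_{Z_j}(\lambda_j)\bigr)\Bigr)^{-1/2}.
\end{equation}

\begin{lemma}[Uniform integrability of affine forms]\label{lem:affine}
For \(L\in\mathcal L\) and \(0<t\le1/2\),
\begin{equation}\label{eq:small}
 \Pr(|L|\le t^2)\le Q_\xi(t)+C\sqrt t .
\end{equation}
Moreover, the variables \(|L|^2+\bigl|\log|L|\bigr|\),
\(L\in\mathcal L\), are uniformly integrable.
\end{lemma}
\begin{proof}
Put \(\sigma^2=\sum_{j\ge1}|c_j|^2\). If \(\sigma^2<t\), then
\(|c_0|\ge1/2\), and Chebyshev's inequality gives
\(\Pr(|L|\le t^2)\le\Pr(|L-c_0|\ge1/4)\le16t\). If \(|c_j|\ge t\) for some
\(j\ge1\), then integrating over \(\xi_j\) first gives the bound
\(Q_\xi(t)\).

In the remaining case, use \eqref{eq:law} to fix \(r\in(0,1]\) with
\(Q_\xi(2r)\le1/2\). Discard the zero coefficients and set
\(\lambda_j=r|c_j|\le t\) for \(j\ge1\). A square of side \(2\lambda_j\)
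lies in a disk of radius \(2\lambda_j\), so it contains \(c_j\xi_j\) with
probability at most \(1/2\). By the union bound,
\[
 \bigl(1-Q_{\Re(c_j\xi_j)}(\lambda_j)\bigr)
 +\bigl(1-Q_{\Im(c_j\xi_j)}(\lambda_j)\bigr)\ge\tfrac12 .
\]
For either the real parts or the imaginary parts, the sum in \eqref{eq:kr}
is thus at least \(r^2\sigma^2/4\ge r^2t/4\). Hence
\(\Pr(|L|\le t)\le C\sqrt t\), which completes the proof of
\eqref{eq:small}.

By \eqref{eq:small} and \eqref{eq:law},
\[
 \E\log^+\frac{\delta^2}{|L|}
 =2\int_0^\delta\Pr(|L|\le t^2)\,\frac{\mathrm dt}t\longrightarrow0
 \qquad(\delta\downarrow0),
\]
uniformly in \(L\). This handles the negative part of \(\log|L|\), and the
positive part is at most \(|L|^2\). Finally, given \(\delta>0\), write
\(\xi\) as a bounded centered function of \(\xi\) plus a remainder of
\(L^2\) norm at most \(\delta\). Correspondingly \(L=L'+L''\), with
\(\|L'\|_4\le C_\delta\) and \(\|L''\|_2\le\delta\). Every event \(A\) then
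satisfies \(\E|L|^2\mathbf1_A\le2C_\delta^2\Pr(A)^{1/2}+2\delta^2\), so
the variables \(|L|^2\) are uniformly integrable.
\end{proof}

\subsection{Comparison of moments}

Call a polynomial in independent copies of \(\xi\) \emph{\(n\)-affine} if
its variables can be divided into \(n\) groups so that it is affine in
each group when the others are fixed. For example, \(D_N\) is
\(N\)-affine, with the rows as groups.

\begin{proposition}[Reverse H\"older inequalities]\label{prop:reverse}
There is a nondecreasing function \(\omega:(0,2]\to[0,\infty)\), depending
only on the law of \(\xi\), such that \(\omega(0+)=0\) and every
\(n\)-affine \(F\) satisfies
\begin{equation}\label{eq:reverse}
 \|F\|_b\le e^{n\omega(b-a)}\|F\|_a\qquad(0\le a<b\le2).
\end{equation}
In particular, \(\log|F|\) is integrable if \(\|F\|_2>0\). Under
\eqref{eq:power}, every such \(F\) also satisfies
\begin{equation}\label{eq:negative}
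 \|1/F\|_b\le e^{Cnb}\|1/F\|_0\qquad(0<b\le c).
\end{equation}
\end{proposition}
\begin{proof}
\textbf{1. One group.}
By scaling, we may take \(F=L\in\mathcal L\). Lemma~\ref{lem:affine} gives
\(c\le\|L\|_0\le\|L\|_a\le1\). With \(Z=|L|/\|L\|_a\), the variables
\(Z^2+|\log Z|\) are therefore uniformly integrable as \(L\) and \(a\)
vary. Let \(f_p(x)=(x^p-1)/p\) and \(f_0(x)=\log x\). This function is
jointly continuous for \(p\ge0\), \(x>0\), and it is nondecreasing in
\(p\). Since \(\log s\le s-1\) and \(\E f_a(Z)=0\),
\[
 \log\frac{\|L\|_b}{\|L\|_a}=\frac1b\log\E Z^b
 \le\E f_b(Z)=\E\bigl[f_b(Z)-f_a(Z)\bigr].
\]
The last integrand is at most \(f_2(Z)-f_0(Z)\le Z^2+|\log Z|\). Where
\(|\log Z|\) is below a fixed level, it tends to zero uniformly as
\(b-a\to0\). By uniform integrability, the right side is bounded and tends
to zero with \(b-a\), uniformly in \(L,a,b\). We define \(\omega(\delta)\)
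as the supremum of the left side over \(L\in\mathcal L\) and
\(b-a\le\delta\).

Under \eqref{eq:power}, the variable \(W=\log|L|\) satisfies
\(\Pr(|W|>s)\le Ce^{-cs}\), by \eqref{eq:small} and \(\E|L|^2=1\). The
inequality \(e^x\le1+x+x^2e^{|x|}\) then gives
\(\E e^{-b(W-\E W)}\le e^{Cb^2}\) for small \(b\). This is
\eqref{eq:negative} for \(n=1\).

\smallskip\noindent\textbf{2. Induction on the number of groups.}
Let \(x\) be one group and \(y\) the remaining variables. A second
subscript on a norm shows which variables are integrated. Take \(a>0\),
\(\Phi=|F|\) and \(K=e^{\omega(b-a)}\). Step~1, Minkowski's integral
inequality and the induction hypothesis give, in turn,
\begin{equation}\label{eq:tensor}
 \|\Phi\|_b
 \le K\bigl\|\,\|\Phi\|_{a,x}\bigr\|_{b,y}
 \le K\bigl\|\,\|\Phi\|_{b,y}\bigr\|_{a,x}
 \le K^n\|\Phi\|_a .
\end{equation}
This proves \eqref{eq:reverse} for \(a>0\), and the case \(a=0\) follows by
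letting \(a\downarrow0\).

For \eqref{eq:negative}, use the same chain with \(a=0\), \(\Phi=1/|F|\)
and \(K=e^{Cb}\). To check its middle step, put \(M(x)=\|\Phi\|_{b,y}\).
By induction, \(\|\Phi\|_{0,y}\le M\le K^{n-1}\|\Phi\|_{0,y}\) almost
surely, so \(\log M\) is integrable. Jensen's inequality gives
\(\E_y\exp\E_x\log(\Phi^b/M^b)\le\E_x\E_y(\Phi^b/M^b)=1\), which is the
required step.
\end{proof}

\subsection{The logarithm under the tilted law}

We now prove the slope bound in \eqref{eq:outline}.

\begin{proposition}[Upper bound under the tilted law]\label{prop:tilted}
For each \(0<p<2\), we have \(\limsup_N\E_pU_N\le U\).
\end{proposition}

The proof uses two lemmas on the resolvent, neither of which involves the
tilt. For \(\eta>0\), define
\begin{align*}
 u_i&=\eta\,[(YY^*+\eta^2I)^{-1}]_{ii},&
 g_i&=\eta+\sum_js_{ij}v_j,&
 \hat u_i&=\frac1{g_i+q/\ell_i},\\
 v_i&=\eta\,[(Y^*Y+\eta^2I)^{-1}]_{ii},&
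 \ell_i&=\eta+\sum_js_{ji}u_j,&
 \hat v_i&=\frac1{\ell_i+q/g_i}.
\end{align*}
The numbers \(u_i,v_i,\hat u_i,\hat v_i\) lie in \((0,1/\eta]\). The Dyson
equations are \(u=\hat u\) and \(v=\hat v\), and we measure their error by
\[
 d_i=|u_i-\hat u_i|+|v_i-\hat v_i|\le2/\eta .
\]
Let \(\E^{(i)}\) denote integration over row \(i\) and column \(i\) of
\(X_N\), under their original law, with all other entries fixed.

\begin{lemma}[Conditional Dyson equations]\label{lem:dyson}
For each \(\eta>0\), there are deterministic numbers \(\delta_N\to0\) such
that \(\E^{(i)}d_i\le\delta_N\) for every \(i\) and all values of the
fixed entries.
\end{lemma}
\begin{proof}
A matrix with Hermitian part at least \(\eta I\) has an inverse of norm at
most \(1/\eta\). This applies to
\[
 H=\begin{pmatrix}\eta I&Y\\-Y^*&\eta I\end{pmatrix},\qquad
 K_i=\begin{pmatrix}g_i&-z\\ \bar z&\ell_i\end{pmatrix},
\]
and to the matrix \(H'\) obtained from \(H\) by deleting the rows and
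columns \(i\) and \(N+i\). Let \(G_i\) be the \(2\times2\) submatrix of
\(H^{-1}\) on these two indices. The diagonal of \(H^{-1}\) is \((u,v)\),
and that of \(K_i^{-1}\) is \((\hat u_i,\hat v_i)\). Hence
\begin{equation}\label{eq:resolvent}
 d_i\le2\|G_i-K_i^{-1}\|\le2\eta^{-2}\|G_i^{-1}-K_i\|.
\end{equation}
Let \(x\) be row \(i\) and \(y\) column \(i\) of \(X_N\), both without the
diagonal entry. The four blocks \(R^{11},R^{12},R^{21},R^{22}\) of
\(R=(H')^{-1}\) depend only on the fixed entries, and the Schur complement
formula reads
\[
 G_i^{-1}=\begin{pmatrix}
 \eta+xR^{22}x^*&-z+X_{ii}-xR^{21}y\\
 \bar z-\overline{X_{ii}}-y^*R^{12}x^*&\eta+y^*R^{11}y
 \end{pmatrix}.
\]

We have \(\E|X_{ii}|^2\le\epsilon_N\). For a fixed matrix
\(A=(A_{jk})_{j,k\ne i}\) with \(\|A\|\le1\), independence and centering
give
\[
 \E|xAy|^2=\sum_{j,k}s_{ij}s_{ki}|A_{jk}|^2\le\epsilon_N,\qquad
 \E\Bigl|\sum_{j\ne k}A_{jk}x_j\overline{x_k}\Bigr|^2
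 \le2\sum_{j,k}s_{ij}s_{ik}|A_{jk}|^2\le2\epsilon_N .
\]
For the diagonal terms, split each \(|\xi_{ij}|^2\) according to whether
\(|\xi_{ij}|\le t\), and use \(\sum_js_{ij}^2\le\epsilon_N\). This gives
\[
 \E\Bigl|\sum_jA_{jj}\bigl(|x_j|^2-s_{ij}\bigr)\Bigr|
 \le t\sqrt{\epsilon_N}+2\,\E|\xi|^2\mathbf1_{\{|\xi|>t\}},
\]
which tends to zero for \(t=\epsilon_N^{-1/4}\). The corresponding
estimates hold for \(y^*Ay\), since the columns of \(S\) also sum to one.

Finally, pad \(R\) with zeros to the size of \(H\). By the block inversion
formula, \(H^{-1}-R\) has rank at most two. Its trace norm is then at most
\(4/\eta\), and so is the sum of the moduli of its diagonal entries. Thus
\(\eta+\sum_{j\ne i}s_{ij}R^{22}_{jj}\) and
\(\eta+\sum_{j\ne i}s_{ji}R^{11}_{jj}\) are within \(4\epsilon_N/\eta\) of
\(g_i\) and \(\ell_i\), respectively. Together, these estimates show that
\(\E^{(i)}\|G_i^{-1}-K_i\|\to0\) uniformly, and \eqref{eq:resolvent}
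finishes the proof.
\end{proof}

The Dyson equations have a constant solution. The map
\(w\mapsto w\bigl(1-1/(q+w^2)\bigr)\) has positive derivative for
\(w>\sqrt{(1-q)_+}\), and it sends this half-line onto \((0,\infty)\). Let
\(w=w(\eta)\) be its inverse, and put \(m=m(\eta)=w/(q+w^2)\). Then
\begin{equation}\label{eq:scalar}
 w=\eta+m,\qquad mw+\frac{mq}w=1 .
\end{equation}
We write \(\av f=N^{-1}\sum_if_i\) for the average of a vector, and we
apply functions to vectors coordinatewise.

\begin{lemma}[Stability of the constant solution]\label{lem:stable}
For every realization of \(X_N\), we have
\(\av{|u-m|}\le C_{q,\eta}\av d\).
\end{lemma}
\begin{proof}
The function \(\phi(t)=\max(t,1/t)-1\) is convex on \((0,\infty)\), with
\(\phi(1)=0\) and \(\phi(1/t)=\phi(t)\ge|t-1|\). By \eqref{eq:scalar}, the
right sides of
\[
 \frac m{\hat u_i}=mw\cdot\frac{g_i}w+\frac{mq}w\cdot\frac w{\ell_i},
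 \qquad
 \frac m{\hat v_i}=mw\cdot\frac{\ell_i}w+\frac{mq}w\cdot\frac w{g_i}
\]
are convex combinations. Applying \(\phi\), adding and averaging, we obtain
\[
 J:=\av{\phi(\hat u/m)+\phi(\hat v/m)}\le\av{\phi(g/w)+\phi(\ell/w)}.
\]
If \(v\) is replaced by \(\hat v\), then \(g_i/w\) becomes
\(\frac\eta w+\frac mw\sum_js_{ij}(\hat v_j/m)\), a convex combination of
\(1\) and the numbers \(\hat v_j/m\). Since \(\phi\) is Lipschitz on
\([\eta/w,\infty)\), it follows that
\[
 \phi(g_i/w)\le\sum_js_{ij}
 \Bigl(\frac mw\,\phi(\hat v_j/m)+C_{q,\eta}d_j\Bigr).
\]
The same bound holds for \(\ell_i\), with \(s_{ji}\) and \(\hat u_j\).
Averaging and using double stochasticity gives
\(J\le(m/w)J+C_{q,\eta}\av d\). As \(m<w\), we conclude that
\(J\le C_{q,\eta}\av d\). The lemma follows because
\(\av{|u-m|}\le\av d+mJ\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tilted}]
\textbf{1. Passing to the tilted law.}
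Let \(r=2/(2-p)\), the conjugate exponent of \(2/p\). When the other
entries are fixed, \(D_N\) is \(2\)-affine, the groups being row \(i\) and
the rest of column \(i\). For \(Z\ge0\), H\"older's inequality and
\eqref{eq:reverse} with \(n=2\) therefore give
\[
 \E^{(i)}\bigl[|D_N|^pZ\bigr]
 \le\bigl(\E^{(i)}|D_N|^2\bigr)^{p/2}\bigl(\E^{(i)}Z^r\bigr)^{1/r}
 \le C\,\E^{(i)}|D_N|^p\,\bigl(\E^{(i)}Z^r\bigr)^{1/r}.
\]
Taking expectations, we find that for any constant \(\delta\),
\begin{equation}\label{eq:transfer}
 \E^{(i)}Z^r\le\delta\ \text{ almost surely}
 \quad\Longrightarrow\quad \E_pZ\le C\delta^{1/r}.
\end{equation}
Lemma~\ref{lem:dyson} gives \(\E^{(i)}d_i^r\le(2/\eta)^{r-1}\delta_N\), so
\(\E_p\av d\to0\). By Lemma~\ref{lem:stable},
\begin{equation}\label{eq:limit}
 \E_p\av u\longrightarrow m(\eta)\qquad\text{for every }\eta>0 .
\end{equation}

\smallskip\noindent\textbf{2. Integrating in \(\eta\).}
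The derivative of \((2N)^{-1}\log\det(YY^*+\eta^2I)\) in \(\eta\) is
\(\av u\). Integrate over \((0,T)\), and apply Hadamard's inequality at
\(\eta=T\). This gives
\[
 U_N\le\log T-\int_0^T\av u\dd\eta+\frac1{2N}\sum_iZ_i,\qquad
 Z_i=\log\Bigl(1+\frac{(YY^*)_{ii}}{T^2}\Bigr).
\]
Since \(\log(1+s)\le rs^{1/r}\) and \(\E^{(i)}(YY^*)_{ii}=1+q\),
\eqref{eq:transfer} yields \(\E_pZ_i\le C_{p,q}T^{-2/r}\). Fatou's lemma
and \eqref{eq:limit} now give
\begin{equation}\label{eq:fatou}
 \limsup_N\E_pU_N\le\log T-\int_0^Tm\dd\eta+C_{p,q}T^{-2/r}.
\end{equation}
The function \(V(\eta)=\frac12\log(q+w^2)-\frac12m^2\) has derivative
\(m(w'-m')=m\). As \(\eta\downarrow0\), both \(w\) and \(m\) tend to
\(\sqrt{(1-q)_+}\), so \(V(0+)=U\). Since \(m\le1/w\le1/\eta\), we also
have \(V(T)-\log T\to0\) as \(T\to\infty\). The right side of
\eqref{eq:fatou} therefore tends to \(U\).
\end{proof}

\subsection{The limit of the moments and the circular law}

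\begin{proposition}[A common exponential scale]\label{prop:moments}
For every \(z\in\C\) and \(0\le p\le2\), we have \(h_N(p,z)\to U(z)\).
\end{proposition}
\begin{proof}
Applying \eqref{eq:reverse} to the rows of \(D_N\) gives
\begin{equation}\label{eq:equi}
 0\le h_N(b)-h_N(a)\le\omega(b-a)\qquad(0\le a<b\le2).
\end{equation}
For \(0\le a<b<2\), apply Jensen's inequality to
\(\E|D_N|^a/\E|D_N|^b=\E_be^{-(b-a)NU_N}\). Together with
Proposition~\ref{prop:tilted}, this gives
\begin{equation}\label{eq:slope}
 b\,h_N(b)-a\,h_N(a)\le(b-a)\E_bU_N\le(b-a)U+o(1).
\end{equation}
With \(a=0\), these two bounds show that
\(\limsup_Nh_N(2)\le U+\omega(2-b)\). Letting \(b\uparrow2\) and using
Lemma~\ref{lem:second}, we get \(h_N(2)\to U\). For \(a>0\), they then give
\[
 \liminf_Na\,h_N(a)\ge b\bigl(U-\omega(2-b)\bigr)-(b-a)U
 =aU-b\,\omega(2-b).
\]
Letting \(b\uparrow2\) again yields \(\liminf_Nh_N(a)\ge U\). By
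\eqref{eq:equi}, \(\liminf_Nh_N(0)\ge U-\omega(a)\), and we let
\(a\downarrow0\). The claim follows from \(h_N(0)\le h_N(p)\le h_N(2)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{1. Convergence in probability.}
Fix a disk \(\Omega\) centered at the origin. By Lemma~\ref{lem:second},
\(h_N(2,z)\) is a nondecreasing function of \(|z|\). It converges at the
center and on the boundary of \(\Omega\), so it is bounded on \(\Omega\)
uniformly in \(N\). By \eqref{eq:equi}, so is \(h_N(0,z)\).
Proposition~\ref{prop:moments} and dominated convergence give
\begin{equation}\label{eq:L1}
 h_N(0,\cdot)\to U\quad\text{and}\quad h_N(2,\cdot)\to U
 \qquad\text{in }L^1(\Omega).
\end{equation}
Markov's inequality for \(|D_N(z)|^2\) gives
\begin{equation}\label{eq:upper}
 \Pr\bigl(U_N(z)>h_N(2,z)+s\bigr)\le e^{-2Ns}\qquad(s>0).
\end{equation}
The positive part of \(U_N(z)-h_N(2,z)\) thus has mean at most \(1/(2N)\).
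Since \(|x|=2x_+-x\) and \(\E U_N(z)=h_N(0,z)\),
\[
 \E|U_N(z)-h_N(2,z)|\le N^{-1}+h_N(2,z)-h_N(0,z).
\]
Integrating over \(\Omega\) and using \eqref{eq:L1}, we obtain
\(\E\|U_N-U\|_{L^1(\Omega)}\to0\). For \(f\in C_c^\infty(\C)\), with
\(\mathrm dA\) denoting area measure,
\begin{equation}\label{eq:green}
 \int f\dd\mu_N-\int f\dd\mu_{\rm circ}
 =\frac1{2\pi}\int(U_N-U)\,\Delta f\dd A .
\end{equation}
Hence \(\mu_N\to\mu_{\rm circ}\) vaguely in probability. The limit is a
probability measure, so the convergence is weak.

\smallskip\noindent\textbf{2. Almost sure convergence.}
Assume \eqref{eq:power}, and fix a small \(b>0\). Markov's inequality for
\(|D_N(z)|^{-b}\) and \eqref{eq:negative} give
\[
 \Pr\bigl(U_N(z)<h_N(0,z)-Cb-s\bigr)\le e^{-bNs}\qquad(s>0).
\]
Let \(\rho_N(z)\) be the distance from \(U_N(z)\) to the interval
\([h_N(0,z)-Cb,\,h_N(2,z)]\). The last bound and \eqref{eq:upper} show that
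\(\E\rho_N(z)^2\le C_bN^{-2}\) for all \(z\). Consequently
\(\sum_N\int_\Omega\rho_N^2\dd A\) has finite mean, whatever the joint law
of the matrices, and \(\|\rho_N\|_{L^1(\Omega)}\to0\) almost surely. By
\eqref{eq:L1},
\[
 \limsup_N\|U_N-U\|_{L^1(\Omega)}\le Cb\operatorname{area}(\Omega)
 \qquad\text{almost surely}.
\]
Let \(b\downarrow0\) along a sequence, and let \(\Omega\) run through the
disks of integer radius. Then \(U_N\to U\) in \(L^1_{\rm loc}(\C)\) on a
single event of probability one. On that event, \eqref{eq:green} shows
that \(\mu_N\) converges weakly to \(\mu_{\rm circ}\).
\end{proof}

\end{document}
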